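\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\kl}{d_{\mathrm{KL}}}
\newcommand{\Pa}{\mathbf{Pa}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
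\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Learning interventional distributions by exact sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a causal Bayesian network with a known graph on $n$ observable variables $\bV$, and an intervention $\bx$ on $\bX\subseteq\bV$ whose effect $P_{\bx}(\bY)$ on $\bY=\bV\setminus\bX$ is identifiable. Bhattacharyya, Gayen, Kandasamy, Raval and Vinodchandran (AISTATS 2022) proved, under sparsity and local positivity assumptions, that $\wt O(n/\eps^2)$ observations suffice to efficiently learn an evaluator and a generator for a distribution $\eps$-close to $P_{\bx}(\bY)$. Their proof follows estimation errors through the identification algorithm of Shpitser and Pearl.

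We give a simpler proof in which there are no such errors to follow. By waiting for observations that agree with prescribed values, one can draw an \emph{exact} sample of $P_{\bx}$, and the expected number of observations needed does not depend on $n$. Since $P_{\bx}$ is an ordinary Bayes net, a standard learner then applies unchanged. The resulting sample bound is also smaller than the original one.
\end{abstract}

\section{Introduction}

In the framework of Kearns et al.~\cite{KMRRSS94}, to learn a distribution is to describe a nearby distribution $\wh P$ in a usable form. An \emph{evaluator} computes the mass of $\wh P$ at a given point, and a \emph{generator} draws points from $\wh P$. Causal inference adds an obstacle to this task. We want the distribution of a system after an intervention, but the data come from the undisturbed system.

We work with Pearl's \emph{causal Bayes nets}~\cite{Pearl09}. A known graph $G$ describes $n$ observable variables $\bV$ over a finite alphabet $\Sigma$. Some pairs of them have a hidden common cause, and the groups linked in this way are called \emph{c-components}. An \emph{observation} is an independent draw from the distribution $P$ of $\bV$. Forcing $\bX\subseteq\bV$ to take the values $\bx$ gives the interventional distribution $P_{\bx}$. Shpitser and Pearl~\cite{SP06} and Huang and Valtorta~\cite{HV06} determined when $P_{\bx}$ is \emph{identifiable}, that is, determined by $G$ and $P$.

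The main theorem of Bhattacharyya, Gayen, Kandasamy, Raval and Vinodchandran~\cite[Theorems 1.1 and 3.3]{BGKRV} turns identifiability into efficient learnability. We prove it in the following sharper form.

\begin{theorem}[Informal]\label{thm:inf1}
Suppose that $G$ has in-degree at most $d$ and c-components of size at most $k$, that $|\bX|\le\ell$, and that $P_{\bx}(\bY)$ is identifiable for $\bY=\bV\setminus\bX$. Suppose also that for each c-component meeting $\bX$, every assignment to that component and its parents has probability at least $\alpha$. Then
\[
m=\wt O\left(\frac{n|\Sigma|^{k(d+1)}}{\alpha^{\max(k,\ell)}\,\eps^2}\log\frac1\delta\right)
\]
observations and $\wt O(mn)$ time suffice to learn, with probability $1-\delta$, an evaluator and a generator for a distribution $\wh P$ with $\tv(P_{\bx}(\bY),\wh P)\le\eps$.
\end{theorem}

The proof in~\cite{BGKRV} splits $P_{\bx}$ into two factors and needs three error analyses. For the first factor, it propagates relative errors down the recursion tree of the Shpitser--Pearl algorithm (Claims 3.5--3.7 there). For the second, it redoes the analysis of Bayes net learning for samples that come from a different distribution than the target (Lemma 3.8 there). A hybrid argument then reconciles the two kinds of error. We replace all three by one statement that involves no approximation.

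\begin{theorem}[Informal]\label{thm:inf2}
Under the same hypotheses, a sample with distribution exactly $P_{\bx}$ can be drawn using at most $(kd\ell+1)\alpha^{-\ell}+k\ell\alpha^{-k}$ observations in expectation.
\end{theorem}

Identification formulas are built from products, sums and ratios, and each of these can be carried out on samples. To multiply conditionals, draw from them in turn. To sum out a variable, ignore it. To condition on an event, repeat until it occurs. Doing this for all $n$ variables would cost at least $n$ observations, so we do it only for the c-components meeting $\bX$ and their parents. All other variables are copied from a single observation that agrees with the values already chosen. No probability is ever estimated.

Theorem~\ref{thm:inf1} follows by passing these samples to an ordinary Bayes net learner. Compared with~\cite{BGKRV}, the exponent of $1/\alpha$ drops from $k\ell$ to $\max(k,\ell)$, the exponent of $|\Sigma|$ no longer involves $\ell$, and the term containing $k^{O(k)}$ disappears.

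\begin{remark}
Apart from textbook probability, we use one result without proof: a hedge prevents identification~\cite{SP06}. The original proof uses it too, to rule out the failure branch of the identification algorithm. The separate hardness results of~\cite{BGKRV} for marginals are not treated here.
\end{remark}

\subsection{Related Work}

The atomic case $|\bX|=1$ was settled in~\cite{BGKMV20}. We know of no proof of the general case other than that of~\cite{BGKRV}. The factorization in Section~\ref{sec:id} is due to Tian and Pearl~\cite{TP02,Tian02}. The shrinking sets in Lemma~\ref{lem:local} are those of Tian's identification procedure~\cite{Tian02}, with vertices summed out one at a time; see also~\cite{LHI26}. The sensitivity of identification to numerical error is studied in~\cite{SS16,GKSS21}.

The work closest to our method is that of Rahman, Jordan and Kocaoglu~\cite{RJK24}, which already runs identification on samplers in place of tables. They connect trained generative models along the Shpitser--Pearl recursion, and the result is correct when the models reproduce the required conditionals. We obtain the conditionals exactly by rejection sampling~\cite{vN51}, and we bound the number of observations independently of $n$. Selecting an observation by its covariates is the classical idea of matching~\cite{Rubin73}. Resampling with known or estimated weights has been used to imitate interventional data in~\cite{LB19,TSPP21}.

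Learning a Bayes net with a known graph goes back to Dasgupta~\cite{Das97}, and a high-probability bound nearly linear in $n$ is given in~\cite{BGPV21}. Appendix~\ref{app:bn} contains a short proof of the version we use.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Bold capitals denote sets of variables and bold lower-case letters denote assignments. We identify $\bV$ with $\{1,\dots,n\}$ in a topological order, and assume $|\Sigma|\ge2$. Put $\bS_{<i}=\{j\in\bS:j<i\}$, and define $\bS_{\le i}$ and $\bS_{\ge i}$ likewise. The restriction of $\bv$ to $\bS$ is $\bv_{\bS}$, and $P(\bv_{\bS})$ is its marginal probability. Total variation distance is $\tv$. Operations on symbols and counters take unit time.

\begin{definition}[Bayes net]
A Bayes net with parent sets $\bZ_i\subseteq\bV_{<i}$ is a distribution $R(\bv)=\prod_i r_i(v_i\mid\bv_{\bZ_i})$, where each $r_i(\cdot\mid\bz)$ is a distribution on $\Sigma$.
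\end{definition}

Summing out the other variables shows that
\begin{equation}\label{eq:markov}
R(v_i\mid\bv_{\bA})=r_i(v_i\mid\bv_{\bZ_i})\qquad\text{if }\bZ_i\subseteq\bA\subseteq\bV_{<i}\text{ and }R(\bv_{\bA})>0.
\end{equation}

\paragraph{Causality.}
As in~\cite{BGKRV}, the graph $G$ on $\bV$ has directed edges, which form no cycle, and bidirected edges. Parents, children and in-degree refer to the directed edges. We write $\Pa(i)$ for the parents of $i$, and $\Pa^+(\bS)$ for $\bS$ together with the parents of its members.

\begin{definition}[Causal Bayes net]
A causal Bayes net on $G$ has independent hidden variables, one for each bidirected edge, and conditional distributions $f_i(v_i\mid\bv_{\Pa(i)},\bU_i)$, where $\bU_i$ lists the hidden variables on edges at $i$. For $\bS\subseteq\bV$, let
\[
Q_{\bS}(\bv)=\mathbf{E}\Big[\prod_{i\in\bS}f_i(v_i\mid\bv_{\Pa(i)},\bU_i)\Big].
\]
The observational distribution is $P=Q_{\bV}$. With $\bY=\bV\setminus\bX$, the interventional distribution is $P_{\bx}(\bv)=Q_{\bY}(\bv)\,\mathbf 1[\bv_{\bX}=\bx]$. It is identifiable if any two causal Bayes nets on $G$ with the same $P$ have the same $P_{\bx}$.
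\end{definition}

\begin{definition}[c-components and effective parents]
The c-components of $\bS\subseteq\bV$ are the connected components of $\bS$ under the bidirected edges inside $\bS$. If $i$ lies in the c-component $\bC$ of $\bV$, its effective parents are $\bZ_i=\Pa^+(\bC)_{<i}$.
\end{definition}

\subsection{Tools from Identification}\label{sec:id}

\begin{fact}[\cite{TP02,Tian02}]\label{fact:Q}
\leavevmode
\begin{enumerate}
\item[(a)] $Q_{\bS}$ depends only on $\bv_{\Pa^+(\bS)}$, and $Q_{\bA}\ge Q_{\bS}$ for $\bA\subseteq\bS$.
\item[(b)] If $j\in\bS$ has no child in $\bS$, then $\sum_{v_j}Q_{\bS}=Q_{\bS\setminus\{j\}}$.
\item[(c)] If no bidirected edge joins the disjoint sets $\bA$ and $\bB$, then $Q_{\bA\cup\bB}=Q_{\bA}Q_{\bB}$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) follows from the definition and $0\le f_i\le1$. In (b), only $f_j$ involves $v_j$, and it sums to $1$. In (c), the two products involve disjoint sets of hidden variables, so they are independent.
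\end{proof}

Fix the values outside $\bS$. Applying (b) from the last vertex backwards shows that $Q_{\bS}$ is a distribution on $\Sigma^{\bS}$, whose marginal on $\bS_{\le i}$ is $Q_{\bS_{\le i}}$. Its chain rule is therefore
\[
Q_{\bS}=\prod_{i\in\bS}q_i^{\bS},\qquad q_i^{\bS}=Q_{\bS_{\le i}}/Q_{\bS_{<i}},
\]
where we set $q_i^{\bS}=1/|\Sigma|$ if the denominator vanishes. When $\bS$ lies in one c-component of $\bV$, part (a) lets us write this conditional as $q_i^{\bS}(v_i\mid\bv_{\bZ_i})$. By (c), both $P$ and $P_{\bx}$ are thus Bayes nets with parent sets $\bZ_i$:
\begin{equation}\label{eq:nets}
P=\prod_{i\in\bV}p_i,\qquad P_{\bx}=\prod_{i\in\bV}q_i.
\end{equation}
Here $p_i=q_i^{\bC}$, where $\bC$ is the c-component of $\bV$ containing $i$. For $i\in\bY$ we have $q_i=q_i^{\bD}$, where $\bD$ is the c-component of $\bY$ containing $i$. For $i\in\bX$, $q_i$ is the point mass at $x_i$.

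A subgraph $F$ of $G$ is a \emph{$\bD$-rooted c-forest} if its bidirected edges connect it, every vertex has at most one child in $F$, and $\bD$ is the set of vertices with no child in $F$. For $\bY=\bV\setminus\bX$, the hedge theorem reads as follows.

\begin{fact}[\cite{SP06}]\label{fact:hedge}
If $F'\subseteq F$ are $\bD$-rooted c-forests such that $F$ meets $\bX$ and $F'$ does not, then $P_{\bx}(\bY)$ is not identifiable.
\end{fact}

\begin{claim}\label{claim:sink}
Let $P_{\bx}(\bY)$ be identifiable, let $\bD$ be a c-component of $\bY$, and let $\bS\supsetneq\bD$ be connected by its bidirected edges. Then some $j\in\bS\setminus\bD$ has no child in $\bS$.
\end{claim}
\begin{proof}
Otherwise, form $F$ on $\bS$ from all its bidirected edges and one directed edge out of each vertex of $\bS\setminus\bD$. Let $F'$ be the restriction of $F$ to $\bD$. Both are $\bD$-rooted c-forests, and $F'$ avoids $\bX$. The maximality of $\bD$ forces $F$ to meet $\bX$, contradicting Fact~\ref{fact:hedge}.
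\end{proof}

\section{Efficient Learning by Exact Sampling}

From now on, $P_{\bx}(\bY)$ is identifiable, $G$ has in-degree at most $d$, and the c-components of $\bV$ have size at most $k$. Hence $|\bZ_i|<k(d+1)$. Let $\bC_1,\dots,\bC_\ell$ be the c-components of $\bV$ that meet $\bX$, so that $\ell\le|\bX|$, and put
\[
\bT=\bC_1\cup\dots\cup\bC_\ell,\qquad\bW=\Pa^+(\bT).
\]
Our positivity hypothesis is that of~\cite[Assumption 3.2]{BGKRV}.

\begin{assumption}[$\alpha$-strong positivity]\label{ass:pos}
$P(\bv_{\Pa^+(\bC_t)})\ge\alpha>0$ for all $\bv$ and all $1\le t\le\ell$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $0<\eps,\delta<1$, and put
\[
K=(kd\ell+1)\alpha^{-\ell}+k\ell\alpha^{-k},\qquad M=n|\Sigma|^{k(d+1)}.
\]
Given $G,\bx,\alpha,\eps,\delta$ and $m=O(KM\eps^{-2}\log(M/\delta))$ observations, one can compute in time $O(k(d+1)mn)$ an evaluator and a generator for a distribution $\wh P$ such that $\tv(P_{\bx}(\bY),\wh P)\le\eps$ with probability at least $1-\delta$. Both run in $O(n)$ time for fixed $k$, $d$ and $\Sigma$.
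\end{theorem}

For comparison, \cite[Theorem 3.3]{BGKRV} uses
\[
m_0=\wt O\left(\left(\frac{n|\Sigma|^{2k\ell+kd+d}}{\alpha^{k\ell}\eps^2}+\frac{(3k)^{2(k+3)}|\Sigma|^{2k\ell}}{\alpha^2\eps^2}\right)\log\frac1\delta\right)
\]
observations and $O(m_0(n+|\Sigma|^{kd+d}))$ time. For $\ell\ge1$ we have $\alpha\le1/2$, so $k$, $d$ and $\ell$ are all at most $\log_2(KM)$. Theorem~\ref{thm:main} thus gives Theorem~\ref{thm:inf1}, whose sample bound is at most the first term of $m_0$. The time bound follows as well.\footnote{For $\ell=0$ there is no intervention and $K=1$. In that case the exponent $kd+d$ in $m_0$ should be read as $kd+k$, the bound on $|\Pa^+(\bC)|$. Otherwise $m_0$ would not depend on $|\Sigma|$ when $d=0$.}

\subsection{Sampling}

The \emph{cost} of a procedure is the expected number of observations it reads. Every call reads fresh observations. If a draw from $R$ has cost $c$, then repeating it until an event $E$ occurs gives a draw from $R(\cdot\mid E)$, at cost $c/R(E)$ by Wald's identity.

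\begin{claim}\label{claim:reject}
Let $R$ be a distribution on $\Sigma^{\bA}$ with all masses at least $\alpha$, which can be sampled at cost at most $c$. Then for every $i\in\bA$ and every $\bv$, the conditional $R(v_i\mid\bv_{\bA_{<i}})$ can be sampled at cost at most $2^{-|\bA_{\ge i}|}c/\alpha$. These bounds sum to at most $c/\alpha$.
\end{claim}
\begin{proof}
Draw from $R$ until the outcome agrees with $\bv$ on $\bA_{<i}$, and return coordinate $i$. The awaited event contains at least $2^{|\bA_{\ge i}|}$ points, each of mass at least $\alpha$.
\end{proof}

For $\bB=\Pa^+(\bC_t)$, Assumption~\ref{ass:pos}, the chain rule and \eqref{eq:markov} give
\begin{equation}\label{eq:pos}
\alpha\le P(\bv_{\bB})=\prod_{i\in\bC_t}p_i\prod_{j\in\bB\setminus\bC_t}P(v_j\mid\bv_{\bB_{<j}}).
\end{equation}
Hence $p_i>0$ for $i\in\bT$, and $Q_{\bA}\ge Q_{\bC_t}=\prod_{i\in\bC_t}p_i\ge\alpha$ for every $\bA\subseteq\bC_t$.

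We first sample the conditionals that the intervention can change. Say that $\bS\subseteq\bC_t$ \emph{has cost at most $c$} if there are numbers $c_i$ with $\sum_{i\in\bS}c_i\le c$ such that $q_i^{\bS}(\cdot\mid\bz)$ can be sampled at cost at most $c_i$, for every $i\in\bS$ and every $\bz$.

\begin{lemma}\label{lem:local}
Every c-component $\bD$ of $\bY$ that lies in some $\bC_t$ has cost at most $\alpha^{-k}$.
\end{lemma}
\begin{proof}
We shrink a set $\bS$ from $\bC_t$ to $\bD$, keeping it connected by its bidirected edges. Initially it has cost at most $1/\alpha$, by Claim~\ref{claim:reject} applied to the marginal of $P$ on $\Pa^+(\bC_t)$.

Suppose that $\bS\supsetneq\bD$ has cost at most $c$. Take $j$ from Claim~\ref{claim:sink}, put $\bA=\bS\setminus\{j\}$, and let $\bS'$ be the c-component of $\bA$ containing $\bD$. For any values outside $\bS$, we can sample $Q_{\bS}$ at cost at most $c$ by drawing its variables in order. Ignoring $j$ gives a sample of $Q_{\bA}$, by Fact~\ref{fact:Q}(b). As $Q_{\bA}\ge\alpha$, Claim~\ref{claim:reject} shows that $\bA$ has cost at most $c/\alpha$. (To sample $q_i^{\bA}(\cdot\mid\bz)$, first extend $\bz$ arbitrarily to a full assignment.) For $i\in\bS'$ we have $q_i^{\bA}=q_i^{\bS'}$, because the positive factor $Q_{(\bA\setminus\bS')_{<i}}$ cancels by Fact~\ref{fact:Q}(c). So $\bS'$ has cost at most $c/\alpha$.

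Replace $\bS$ by $\bS'$ and repeat. We reach $\bD$ in at most $k-1$ steps.
\end{proof}

Algorithm~\ref{alg:sample} uses these conditionals to choose values on $\bW$, and then waits for an observation with those values.

\begin{algorithm}[ht]
\caption{One exact sample of $P_{\bx}$}\label{alg:sample}
\For{$i\in\bW$ in increasing order}{
 \eIf{$i\in\bT$}
 {draw $w_i\sim q_i(\cdot\mid\bw_{\bZ_i})$: set $w_i=x_i$ if $i\in\bX$, and use Lemma~\ref{lem:local} otherwise\;}
 {wait for an observation $\bv$ that agrees with $\bw$ on $\bW_{<i}$, and set $w_i=v_i$\;}
}
wait for an observation $\bv$ with $\bv_{\bW}=\bw$, and return $\bv$\;
\end{algorithm}

\begin{lemma}\label{lem:global}
Algorithm~\ref{alg:sample} returns a sample with distribution $P_{\bx}$, at cost at most $K$.
\end{lemma}
\begin{proof}
Outside $\bT$ we have $q_i=p_i$. So \eqref{eq:nets} gives
\[
P_{\bx}(\bv)=P(\bv)\,\rho(\bv_{\bW}),\qquad\text{where }\rho=\prod_{i\in\bT}\frac{q_i}{p_i}.
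\]
The loop follows the chain rule for the marginal of $P$ on $\bW$, except at $i\in\bT$. There it uses $q_i$ where the chain rule has $p_i$, by \eqref{eq:markov}. By induction, it produces the prefix $\bw_{\bW_{\le i}}$ with probability $P(\bw_{\bW_{\le i}})\prod_{j\in\bT_{\le i}}q_j/p_j$. In particular, the algorithm never waits for an event of probability zero, and the loop ends at $\bw$ with probability $P(\bw)\rho(\bw)$. The output is therefore $\bv$ with probability
\[
P(\bv_{\bW})\,\rho(\bv_{\bW})\,P(\bv\mid\bv_{\bW})=P_{\bx}(\bv).
\]

At most $k\ell$ c-components of $\bY$ lie in $\bT$, so the calls to Lemma~\ref{lem:local} cost at most $k\ell\alpha^{-k}$ in total. There remain $|\bW\setminus\bT|+1\le kd\ell+1$ waits. Each is for a prefix of the final $\bw$, which is an event of probability at least $P(\bw)$. So each costs at most $\mathbf{E}[1/P(\bw)]\le\sum_{\bw}\rho(\bw)$.

To bound this sum, multiply \eqref{eq:pos} over $t=1,\dots,\ell$. Every $j\in\bW\setminus\bT$ contributes at least one factor of the form $P(v_j\mid\bv_{\bB_{<j}})$; choose one and call it $g_j$. Keep the $p_i$ and the $g_j$, and bound all other factors by $1$. This gives $\alpha^\ell\le\prod_{i\in\bT}p_i\prod_{j\in\bW\setminus\bT}g_j$, and hence
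\[
\sum_{\bw}\rho(\bw)\le\alpha^{-\ell}\sum_{\bw}\ \prod_{i\in\bT}q_i\prod_{j\in\bW\setminus\bT}g_j=\alpha^{-\ell},
\]
because the last product is a Bayes net on $\bW$.
\end{proof}

\subsection{Evaluator and Generator}

What remains has nothing to do with causality. Up to logarithmic factors, the next fact is~\cite[Theorem 1.4 and the remark after it]{BGPV21}. It is proved in Appendix~\ref{app:bn}.

\begin{fact}\label{fact:bn}
Let $R$ be a Bayes net on at most $n$ variables with known parent sets of size less than $s$, and let $M=n|\Sigma|^s$. From $N\ge3M\eps^{-2}\lceil\ln(2M/\gamma)\rceil$ independent samples of $R$, a deterministic algorithm computes in time $O(snN)$ the tables of a Bayes net $\wh R$ with the same parent sets, such that $\tv(R,\wh R)\le\eps$ with probability at least $1-\gamma$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:nets}, $P_{\bx}(\bY)$ is a Bayes net with parent sets $\bZ_i\setminus\bX$. Draw $N$ samples of it with Algorithm~\ref{alg:sample}, at cost at most $KN$, and obtain $\wh P$ from Fact~\ref{fact:bn} with $s=k(d+1)$. The evaluator multiplies one entry from each table. The generator draws from the tables in order.

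To turn the expected cost into a fixed budget, let $L=\lceil\log_2(2/\delta)\rceil$ and $\gamma=8^{-L}$, and let $N$ be the least multiple of $L$ allowed by Fact~\ref{fact:bn}. Run $2L$ independent batches of $N/L$ samples, cutting each off after $\lceil8KN/L\rceil$ observations. Learn from the first $L$ batches that finish, and output arbitrary tables if fewer do. This uses $m=O(KN)$ observations.

By Markov's inequality, each batch is cut off with probability at most $1/8$. So fewer than $L$ finish with probability at most $\binom{2L}{L}8^{-L}\le2^{-L}$. Now imagine all batches run to completion. Any fixed $L$ of them form $N$ independent samples of $P_{\bx}(\bY)$, so the learner fails on some choice of $L$ batches with probability at most $\binom{2L}{L}\gamma\le2^{-L}$. The total failure probability is at most $\delta$.

The sets in Lemma~\ref{lem:local} are found once, in time $n\cdot\mathrm{poly}(k,d)=O(M)$. Sampling calls are nested $O(k)$ deep and each reads an observation before returning, so sampling takes $O(kn)$ time per observation. Adding the learner's $O(snN)$ gives the stated running time.
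\end{proof}

\subsection{Examples}

We run the sampler on the two examples used in~\cite{BGKRV}.

\paragraph{Example 1.}
Take the path $1\to2\to3\to4$ with further edges $1\to4$, $2\to4$, $1\leftrightarrow3$ and $2\leftrightarrow4$, and let $\bX=\{1\}$. Then $\bT=\{1,3\}$ and $\bW=\{1,2,3\}$. The sampler takes $w_2$ from an observation beginning with $x_1$. It reads the first coordinate $a$ of a new observation, and takes $w_3$ from an observation beginning with $(a,w_2)$. It then returns an observation beginning with $(x_1,w_2,w_3)$. The output has distribution
\[
P(v_2\mid x_1)\Big(\sum_aP(a)P(v_3\mid a,v_2)\Big)P(v_4\mid x_1,v_2,v_3).
\]

\paragraph{Example 2.}
Take the path $1\to2\to3\to4$ with $1\leftrightarrow3$ and $1\leftrightarrow4$, and let $\bX=\{1,2,3\}$. Lemma~\ref{lem:local} goes from $\{1,3,4\}$ to $\bD=\{4\}$ in one step, with $j=1$. It draws values $a,b,y$ for the variables $1,3,4$ in turn, holding variable $2$ at $x_2$, and repeats until $b=x_3$. The accepted $y$ has distribution
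\[
\frac{\sum_aP(a)P(x_3\mid a,x_2)P(y\mid a,x_2,x_3)}{\sum_aP(a)P(x_3\mid a,x_2)}.
\]
This is the identification formula, although neither sum has been computed.

\appendix
\section{Learning a Bayes Net from Its Own Samples}\label{app:bn}

We add a logarithmic amount to every count, as in~\cite{ABCY23}, and use the square-root form of the Chernoff bound due to Okamoto~\cite{Oka59}.

\begin{proof}[Proof of Fact~\ref{fact:bn}]
Let $\tau=\lceil\ln(2M/\gamma)\rceil/N$. A \emph{cell} of variable $i$ is an event that $i$ has value $a$ and its parents have values $\bz$. There are at most $M$ cells in all. For a cell, let $r$ be its probability and $f$ its empirical frequency, and put $h=f+\tau$. Output the conditionals $h(\bz,a)/h(\bz)$, where omitting $a$ means summing over it.

The Chernoff--Hoeffding bound on the tail of $f$ beyond $t$ is $\exp(-N\kl(\mathrm{Ber}(t),\mathrm{Ber}(r)))$, and this Kullback--Leibler divergence is at least $(\sqrt t-\sqrt r)^2$. So, except with probability $2Me^{-N\tau}\le\gamma$, every cell has $\sqrt r=\sqrt f+\theta$ with $\theta^2\le\tau$. In that case, by Cauchy--Schwarz,
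\[
|r-h|=|2\theta\sqrt f+\theta^2-\tau|\le\sqrt\tau\,(2\sqrt f+\sqrt\tau)\le\sqrt{5\tau h}.
\]
Use $\ln u\le u-1$ and the fact that $r$ sums to $1$ over the cells of each variable:
\begin{align*}
\kl(R,\wh R)
&=\sum_i\sum_{\bz,a:\,r(\bz,a)>0}r(\bz,a)\left(\ln\frac{r(\bz,a)}{h(\bz,a)}+\ln\frac{h(\bz)}{r(\bz)}\right)\\
&\le\sum_{\text{cells}}\left(\frac{r^2}{h}+h-2r\right)
=\sum_{\text{cells}}\frac{(r-h)^2}{h}\le5M\tau\le2\eps^2.
\end{align*}
Pinsker's inequality gives $\tv(R,\wh R)\le\eps$. Counting and normalizing take $O(snN+M)=O(snN)$ time.
\end{proof}

\end{document}
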